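\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\def\E{{\rm E}}
\def\P{{\rm P}}
\def\re{{\rm e}}
\def\CC{\mathcal{C}}
\def\Cl{{\rm Cl}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Epidemics with preventive rewiring on general networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the SIR epidemic in which susceptibles drop or rewire their edges to infectives, on a sequence of networks having a local limit. The networks may be clustered, spatial or disconnected, and no expansion is assumed. Under a mild condition on the degrees, we determine the epidemic threshold and the probability of a major outbreak. For the SI model we obtain final size equations valid on every such sequence, together with a law of large numbers outside a countable set of rewiring probabilities. For both models we give a criterion for the final size to be discontinuous at a threshold that is reached before local percolation occurs. This covers every threshold of every transitive limit that is not a tree. Finally, we prove that on the square lattice arbitrarily small rewiring rates make major outbreaks possible at infection rates for which there are none without rewiring.
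\end{abstract}

\section{Introduction}

People who learn that a contact is infectious often avoid that contact and replace it by another. The network then changes in response to the disease that it carries. Two questions about such behaviour have received particular attention: can it make an epidemic possible, and can it make the onset of an epidemic abrupt?

The standard model is an SIR (susceptible $\to$ infective $\to$ recovered) epidemic in which susceptibles rewire away from infectives to randomly chosen individuals. \citet{BJS} analysed its initial phase. \citet{LBSB} showed that rewiring can increase the final size and, in a network built from cliques, can push the threshold parameter above one. Simulations of \citet{J19} suggested that the final size can jump at the threshold. \citet{BB} proved this for Erd\H{o}s--R\'enyi graphs, where they also found the final size of the SI model. \citet{CHY} completed the criterion for a jump on those graphs. \citet{DY} gave a criterion for the SI model on the configuration model, and \citet{CHMY} studied that model at criticality.

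These limit theorems concern locally tree-like random graphs, and their proofs generate the graph along with the epidemic. Social networks contain many short cycles, and cycles change the role of rewiring. On a tree, an individual who escapes an infective in the early phase is safe. If there is a cycle, it may be infected by another route, and it then carries the disease along its new edge to a distant part of the population.

In this paper we assume only that the networks converge locally in the sense of \citet{BS}, with further conditions on the degrees where stated. Theorem~\ref{thm:threshold} shows that the threshold parameter is
\[
R_*=\frac{\alpha\omega}{\lambda+\omega+\gamma}\,\chi_2 ,
\]
or $\infty$ if a certain percolation model on the limit graph has an infinite cluster. Here $\lambda$, $\gamma$ and $\omega$ are the rates of infection, recovery and edge breaking, $\alpha$ is the probability of rewiring a broken edge, and $\chi_2$ is the mean number of individuals that the percolation cluster reaches in two ways. The theorem also gives the probability of a major outbreak. Theorem~\ref{thm:SI} gives the final size of the SI model, Theorem~\ref{thm:jump} is a criterion for a jump in the SI and SIR models, and Theorem~\ref{thm:lattice} shows that rewiring lowers the threshold on the square lattice.

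Without rewiring, the local limit does not determine whether a positive fraction of the population can be infected. A random regular graph has the same limit as a disjoint union of many small regular graphs of large girth. For that reason the results of \citet{ABS} on static networks assume expansion, and those of \citet{MHZ}, on networks that evolve independently of the disease, start from a positive fraction of infectives. We show that rewiring removes the need for either assumption. A large outbreak in a finite network must close many cycles, and these produce long-range infections.

Section~\ref{sec:model} contains the model, the results and the construction on which the proofs rest. Section~\ref{sec:examples} gives examples and compares the results with earlier ones. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} lists what remains open.

\section{The model, results and construction}
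\label{sec:model}
\subsection{The epidemic and the network}

Let $G_n$ be a simple graph on $n$ individuals. Initially a uniformly chosen individual $o_n$ is infective and all others are susceptible. Infectives recover at rate $\gamma\ge0$, and $\gamma=0$ is the SI model. Each edge between an infective and a susceptible transmits infection at rate $\lambda>0$ and is broken by the susceptible at rate $\omega>0$. With probability $\alpha\in(0,1]$ the susceptible then attaches the edge to one of the other $n-2$ individuals, chosen uniformly. Otherwise the edge is dropped. Parallel edges act independently.

Let $T_n$ be the number of individuals ever infected. A \emph{major outbreak} is the event $\{T_n\ge\log n\}$. We write whp for ``with probability tending to one'', and put
\[
\beta=\lambda+\omega,\qquad p=\frac{\lambda}{\beta},\qquad \rho=\frac{\alpha\omega}{\beta},\qquad \kappa=\frac{\rho}{p},\qquad \varphi=\frac{\beta}{\beta+\gamma}.
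\]

Throughout, $G_n$ \emph{converges locally} to a connected, locally finite random rooted graph $(G,o)$. This means that for each $r$ the ball of radius $r$ about $o_n$ converges in distribution to the ball of radius $r$ about $o$. We take $G_n$ to be deterministic. Random graphs that converge locally in probability are covered by passing to almost surely convergent subsequences.

\subsection{Results}
\subsubsection{Threshold and probability of a major outbreak}

Give each vertex $u$ of $G$ an ${\rm Exp}(\gamma)$ infectious period $L_u$, with $L_u=\infty$ if $\gamma=0$. Give each directed edge $u\to v$ an ${\rm Exp}(\beta)$ clock, and call the edge \emph{live} if its clock is less than $L_u$. Declare each live edge \emph{open} with probability $p$. All these choices are independent.

Let $C$ be the set of vertices reachable from $o$ along open edges, and let $B$ be the set of vertices from which $o$ is reachable. Say that $y$ \emph{doubly reaches} $v\ne y$ if there are two open edges $u\to v$ and $u'\to v$ such that $u$ and $u'$ are both reachable from $y$ in $G-v$. Let $b$ be the number of vertices that doubly reach $o$, and define
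\begin{equation}
\chi=\E|B|,\qquad \chi_2=\E b,\qquad
R_*=\begin{cases}\varphi\rho\chi_2&\text{if }\P(|C|=\infty)=0,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}

The \emph{local epidemic} is the epidemic on $G$, started from $o$, in which rewired edges are discarded. Its set of infected vertices has the law of $C$. Let $N_v$ be the number of edges that $v$ rewires. If the local epidemic is infinite, let $X=\infty$. Otherwise let $X$ be the sum, over infected $v$, of conditionally independent ${\rm Bin}(N_v,p(1-\re^{-\beta L_v}))$ variables. Let $\zeta$ be the survival probability of the Galton--Watson process with offspring variable $X$, where infinite offspring counts as survival. Such a process of local outbreaks is familiar from \citet{BMS}.

Let $C^{(d)}$ be the analogue of $C$ when all edges at vertices of degree greater than $d$ are deleted. We use the condition
\begin{equation}
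\label{H}
\gamma=0,\qquad\text{or}\qquad \P(|C^{(d)}|=\infty)\to\P(|C|=\infty)\quad\text{as }d\to\infty.
\end{equation}
It holds if $G$ has bounded degrees, if $C$ is almost surely finite, or if $G$ is a Galton--Watson tree.

\begin{theorem}
\label{thm:threshold}
Assume \eqref{H}. Then $\zeta>0$ if and only if $R_*>1$, and there is $\delta>0$ such that
\[
\P(T_n\ge\delta n)\to\zeta\qquad\text{and}\qquad \P(\log n\le T_n<\delta n)\to0 .
\]
\end{theorem}

\subsubsection{Final size of the SI model}

For $x\in[0,1)$ let $p_x=p/(1-\rho x)$. For $h>0$, open live edges with probability $p_x$ and put an independent ${\rm Po}(p_xh)$ number of \emph{sources} at each vertex. The \emph{inputs} of $o$ are the sources at $o$, and the open edges $u\to o$ for which $u$ is reachable from a source in $G-o$. Define
\[
M(x,h)=\P(o\text{ has at least one input}),\qquad M_2(x,h)=\P(o\text{ has at least two inputs}).
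\]
When $\gamma=0$ these can be computed from ordinary bond percolation with parameter $p_x$. The final size equations are
\begin{equation}
\label{fs}
M(x,h)=x,\qquad \kappa M_2(x,h)=h .
\end{equation}
Let $\tau_-$ be the infimum of those $x\in(0,1)$ for which \eqref{fs} holds for some $h>0$. Define $\tau_+$ in the same way, with both equalities replaced by ``$<$''. An empty infimum equals $1$.

\begin{theorem}
\label{thm:SI}
Let $\gamma=0$ and $R_*>1$. For every $\epsilon>0$,
\[
\P(\tau_--\epsilon\le T_n/n\le\tau_++\epsilon\mid\text{major outbreak})\to1 .
\]
For fixed $\lambda$ and $\omega$, we have $\tau_-=\tau_+$ for all but countably many of the $\alpha$ with $R_*>1$. For those $\alpha$, given a major outbreak, $T_n/n\to\tau_-$ in probability.
\end{theorem}

\subsubsection{Discontinuity at the threshold}

For a neighbour $u$ of $o$, let $b_u=0$ if $u\to o$ is not open. Otherwise let $b_u$ count the vertices that reach $u$ in $G-o$ and do not doubly reach $o$. Thus $|B|=1+b+\sum_ub_u$. Let $\chi_2'$ be the derivative of $\chi_2$ in $p$, with the law of the live edges held fixed. Put
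\[
Q=\E\Big[(|B|-b)^2-b^2-\sum_ub_u^2\Big],\qquad
\Delta=Q+\sigma\chi\Big(1+\frac{p\chi_2'}{\chi_2}\Big),
\]
where $\sigma=2$ if $\gamma=0$ and $\sigma=1$ if $\gamma>0$.

\begin{theorem}
\label{thm:jump}
Let the degrees of the $G_n$ be uniformly bounded, and fix $\gamma,\omega,\alpha$. Suppose that $R_*=1$ at $\lambda=\lambda_c$, and that $|B|$ has finite moments of all orders at some $\lambda'>\lambda_c$. Evaluate $\Delta$ at $\lambda_c$.
\begin{enumerate}
\item[(a)] If $\Delta>0$, there is $\tau_0>0$ such that $\P(T_n\ge\tau_0n\mid\text{major outbreak})\to1$ for all $\lambda$ near $\lambda_c$ with $R_*>1$.
\item[(b)] If $\Delta<0$, then for each $\epsilon>0$ we have $\P(T_n\ge\epsilon n)\to0$ for all $\lambda$ sufficiently near $\lambda_c$.
\end{enumerate}
\end{theorem}

The factor $\sigma$ has a simple meaning. In the SI model, an individual that rewires into another local outbreak is exposed whichever outbreak came first. In the SIR model near threshold, it is exposed only if the other outbreak comes later, which halves the effect.

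\subsubsection{The square lattice}

Let $G=\mathbb{Z}^2$ and $\gamma>0$. With $\omega=0$ we have the spatial epidemic of \citet{CD}. Let $\lambda_0\in(0,\infty)$ be the supremum of the $\lambda$ for which $\chi<\infty$ when $\omega=0$. For $\lambda<\lambda_0$ and no rewiring, $T_n$ is tight.

\begin{theorem}
\label{thm:lattice}
Let $G=\mathbb{Z}^2$, $\gamma>0$ and $\alpha>0$. There are $c>0$ and a sequence $\omega_k\downarrow0$ such that $R_*>1$ whenever $\omega=\omega_k$ and $\lambda_0-c\,\omega_k^{5/6}\le\lambda\le\lambda_0$. At these parameters a positive fraction of the population is infected with probability bounded away from zero.
\end{theorem}

\subsection{Construction}
\label{sec:construction}

From now on a rewired edge is attached to a uniform choice among all $n$ individuals, and loops are inert. We check in Section~\ref{sec:proofs} that this change is harmless. As in \citet{BB}, we conceal the ends of rewired edges. The network itself is given, and we use thresholds in the manner of \citet{Se}.

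An infective--susceptible edge \emph{fires} at rate $\beta$. The susceptible then reads a new \emph{instruction}, which is \emph{infect}, \emph{rewire} or \emph{drop} with probabilities $p$, $\rho$ and $1-p-\rho$. The period $L_w$ is revealed at the time $s_w$ when $w$ is infected. Let $T(t)$ be the number infected by time $t$.

\paragraph{Catching.}
A rewire instruction $e$, read at time $t_e$, creates an edge from its \emph{holder} to a \emph{target}. We conceal the target and the clock of this edge. Say that $e$ is \emph{caught} by time $t$ if its target has been infected by then and its clock will ring before the target recovers. While the holder is susceptible, an uncaught edge has no influence on the epidemic. The probability of being caught by time $t$ is
\begin{equation}
\label{ell}
\ell_e(t)=\frac1n\sum_{w:\,s_w\le t}\Big(1-\exp\{-\beta(s_w+L_w-\max(s_w,t_e))^+\}\Big)\le\frac{T(t)}{n},
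\end{equation}
with equality when $\gamma=0$. We may therefore give each rewire instruction an independent uniform variable $V_e$ on $(0,1)$, and declare $e$ caught when $\ell_e(t)\ge V_e$. Its target and clock are then drawn from their conditional law. It fires at its holder, unless the holder is infected first. We freeze $\ell_e$ just before the holder is infected.

\paragraph{Terms.}
Suppose that the holder $v$ is infected while $e$ is uncaught. Each individual that was susceptible just before is the target with conditional probability $1/(n(1-\ell_e))$. Give $e$ a new ${\rm Exp}(\beta)$ \emph{forward clock}, and forget $e$ if this exceeds $L_v$.

Otherwise read the next \emph{terms} of an i.i.d.\ sequence $Y_1,Y_2,\dots$ of uniform individuals until one is accepted. Susceptible terms are always accepted. The others are accepted with the probability that makes the overall acceptance probability $1-\ell_e$, which is possible by \eqref{ell}. The edge fires at the accepted individual when the forward clock rings, if that individual is then susceptible. Let $J(t)$ be the number of terms read by time $t$, and let $J=J(\infty)$.

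This construction has the law of the epidemic. Note that every term equal to an individual that is never infected produces a firing at that individual.

\paragraph{Storing the instructions.}
We generate the instructions in advance in either of two ways, which give the same law. With \emph{stacks}, each individual reads from its own i.i.d.\ sequence. With \emph{chains}, each directed edge of $G_n$ and each term has its own i.i.d.\ sequence, and a caught edge continues the chain that created it.

\paragraph{Caps.}
For $x_0<1$ and $h_0>0$, the \emph{capped process} uses $\min(\ell_e,x_0)$ in place of $\ell_e$. Its terms with index greater than $h_0n$ are read and counted, but cause no firing. It agrees with the epidemic until a cap is exceeded.

\section{Examples and comparison with earlier results}
\label{sec:examples}

If $G$ is a tree then $\chi_2=0$, so $R_*>1$ exactly when $C$ can be infinite. For Erd\H{o}s--R\'enyi graphs of mean degree $\mu$ this is the known condition $\mu\lambda>\lambda+\omega+\gamma$. When also $\gamma=0$, the number of inputs is Poisson with mean $\Lambda=p_x(h+\mu M)$. Equations \eqref{fs} become $1-x=\re^{-\Lambda}$ and $h=\kappa(x-\Lambda(1-x))$. Eliminating $h$ gives
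\[
-\log(1-x)=\frac{(\lambda\mu+\alpha\omega)x}{\lambda+\omega+\alpha\omega-2\alpha\omega x},
\]
which is the equation of \citet{BB}.

If $G_n$ consists of disjoint cliques of size $k$ and $\gamma=0$, then $\chi_2\to\infty$ as $k\to\infty$. For large $k$, rewiring therefore produces major outbreaks in a network with bounded components. Since $R_*\le k\alpha\omega/\lambda$, these disappear again when $\lambda$ is large. So $R_*$ need not be monotone in $\lambda$.

Let $G$ be transitive and not a tree, for example $\mathbb{Z}^d$ with $d\ge2$. By Lemma~\ref{lem:trans} below, $R_*$ is finite exactly when $\chi$ is, and it is continuous near any point where it is finite. It is also lower semicontinuous. Hence every positive boundary point of $\{\lambda:R_*>1\}$ satisfies the conditions on $\lambda_c$ in Theorem~\ref{thm:jump}.

As an illustration, let each vertex lie on one triangle and on $d$ further edges, with no other cycles, and let $\gamma=0$. Moment calculations for a near-critical branching process, which we omit as nothing depends on them, give $Q\sim(1-1/\alpha)\chi^2$ and $p\chi_2'/\chi_2\sim\chi$ at $\lambda_c$ as $d\to\infty$ (with $Q=o(\chi^2)$ if $\alpha=1$). For large $d$ the sign of $\Delta$ thus changes near $\alpha=1/3$ in the SI model, and near $\alpha=1/2$ for small positive $\gamma$. \citet{BB} found the same two values for Erd\H{o}s--R\'enyi graphs of large mean degree.

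\section{Proofs}
\label{sec:proofs}

We write $K$ and $c$ for positive constants whose values may change. The numbers of instructions read by the individuals are dominated by i.i.d.\ geometric variables, so whp there are at most $Kn$ rewirings. On that event, the law of the original model has density at most $(n/(n-2))^{Kn}=O(1)$ with respect to the model of Section~\ref{sec:construction}. Statements that hold whp therefore transfer to the original model. For fixed $k$, the two values of $\P(T_n\ge k)$ differ by $o(1)$, because the number of rewirings before the $k$th infection is tight. This is all that is needed.

We also use a simple count. For any vertex set $W$,
\begin{equation}
\label{near}
\#\{v:\ {\rm dist}(v,W)\le r,\ \text{the $2r$-ball about $v$ has at most $m$ vertices}\}\le m|W| .
\end{equation}
In particular, deleting $o(n)$ vertices from $G_n$ does not change its local limit.

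\subsection{Large local epidemics rewire many edges}

Use stacks. Let $D_v$ be the position of the first infect instruction in the stack of $v$, and let $N_v$ be the number of rewire instructions before it. For the initial infective put $N_v=0$. The local epidemic infects the least set that contains the initial infective and every $v$ receiving at least $D_v$ live edges from the set.

This set can be explored in any order, one live edge at a time. Each explored edge to an uninfected vertex infects it with probability $p$. So the set has the law of $C$.

Suppose that $v\ne o$ receives $m$ live edges from the local epidemic in $G-v$. Then $v$ is infected if and only if $D_v\le m$, and
\[
\E[N_v;D_v\le m]=\frac{\rho}{1-p}\sum_{k\le m}(k-1)p(1-p)^{k-1}=\kappa\,\P({\rm Bin}(m,p)\ge2).
\]
Sum over $v$ and use the mass-transport principle, which holds for every local limit \citep{AL}. This gives
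\begin{equation}
\label{mean}
\E\sum_{v\text{ infected}}N_v=\kappa\chi_2 .
\end{equation}
The period $L_v$ is independent of $N_v$ and of whether $v$ is infected. Hence $\E X=p\varphi\kappa\chi_2=R_*$ when $C$ is almost surely finite. Since $\P(X=0)>0$, it follows that $\zeta>0$ if and only if $R_*>1$.

Write $C(v)$ for the set reachable from $v$ in the percolation on $G_n$. Call a vertex set $A$ \emph{$\eta$-thin} if it induces a forest after at most $\eta|A|$ of its vertices are deleted.

\begin{lem}
\label{lem:forest}
Let $k_n\to\infty$ and $\eta_n\to0$. Let $\mathcal A_n$ be a family of connected $\eta_n$-thin subsets of $G_n$, each of size at least $k_n$. Suppose that
\begin{equation}
\label{reroot}
\P(C(v)=A)\le K\,\P(C(y)=A)\qquad(v,y\in A\in\mathcal A_n).
\end{equation}
Then $\P(C(o_n)\in\mathcal A_n)\to0$.
\end{lem}

\begin{proof}
\emph{Step 1.} Condition on $G$. Let $E$ be the event that $C$ is infinite and $o$ doubly reaches no vertex. We show that almost surely on $E$, the set $C$ contains three disjoint infinite open paths.

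Let $A_k$ be the set reached from $o$ in at most $k$ steps. Let $\mathcal F_k$ record the open edges out of $A_{k-1}$ and the infectious periods in $A_k$. Given $\mathcal F_k$, the finitely many edges $f$ from $A_k\setminus A_{k-1}$ to the complement of $A_k$ are open independently, each with probability at most $p$. If $f$ is open, let $H_f$ be the set reachable from its head in $G-A_k$. Otherwise let $H_f=\emptyset$.

On $E$ the sets $H_f$ are disjoint, since the first meeting point of two such paths would be doubly reached. Moreover, at least one of them is infinite. Let $\tilde H_f$ be conditionally independent sets with the same marginal laws. Each $H_f$ is explored using only $f$ and the edges out of its own vertices. So the laws of $(H_f)$ and $(\tilde H_f)$ agree on pairwise disjoint families.

Put $a_f=\P(|H_f|=\infty\mid\mathcal F_k)\le p$. Then
\[
(1-p)^{\sum_fa_f/p}\le\prod_f(1-a_f)\le\P(E^c\mid\mathcal F_k).
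\]
By L\'evy's zero--one law the right side tends to $0$ on $E$, so $\sum_fa_f\to\infty$ there. The conditional probability that at most two $\tilde H_f$ are infinite therefore tends to $0$ on $E$. Hence the probability that $E$ occurs and at most two $H_f$ are infinite tends to $0$. This proves the claim.

Let $E_r$ be the event that deleting some two or fewer vertices, at distance greater than $r$ from $o$, leaves only finitely many vertices reachable from $o$. The claim gives $\P(E\cap E_r)\to0$ as $r\to\infty$.

\emph{Step 2.} Fix $r$ and $s<t$. For $A\in\mathcal A_n$ choose $F\subset A$ with $|F|\le\eta_n|A|$ such that $A\setminus F$ induces a forest. Root the trees of this forest. Repeatedly delete a lowest vertex whose remaining subtree has more than $s$ vertices. Then also delete all lowest common ancestors of deleted vertices. The deleted set $W$ has size at most $2|A|/s$. Each remaining component has at most $s$ vertices and at most two neighbours in $W$.

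Call $v\in A$ \emph{shallow} if ${\rm dist}(v,W)>r$ and ${\rm dist}(v,F)>t$. Suppose that $C(v)=A$ with $v$ shallow and $n$ large. Then:
\begin{itemize}
\item $|C(v)|\ge t$;
\item $v$ doubly reaches no vertex within its $t$-ball;
\item deleting at most two vertices at distance greater than $r$ leaves at most $s$ vertices reachable from $v$.
\end{itemize}
These are local properties. So the limit superior of the probability that $C(o_n)\in\mathcal A_n$ with $o_n$ shallow is at most $\P(E\cap E_r)+\epsilon_t$, where $\epsilon_t\to0$ as $t\to\infty$.

Call $v$ \emph{regular} if its $2r$-ball has at most $m_1$ vertices and its $2t$-ball has at most $m_2$. By \eqref{near}, at most a fraction $2m_1/s+m_2\eta_n$ of $A$ is regular and not shallow. Average \eqref{reroot} over $y\in A$, and then sum over such $v$ and over $A$. This shows that the probability that $C(o_n)\in\mathcal A_n$, with $o_n$ regular and not shallow, is at most $K(2m_1/s+m_2\eta_n)$.

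All these bounds, and the probability that $o_n$ is not regular, are made small by choosing $r,m_1,s,t,m_2$ large in that order.
\end{proof}

\begin{lem}
\label{lem:key}
Assume \eqref{H}. Let $C_n$ be the infected set of the local epidemic on $G_n$ started from $o_n$, and let $Z=\#\{v\in C_n:N_v\ge1\}$. If $k_n\to\infty$, then $\P(|C_n|\ge k_n,\ Z\le m)\to0$ for each $m$.
\end{lem}

\begin{proof}
Suppose first that $\gamma=0$, or that all degrees are at most $d$. In the second case the edges out of a vertex take each configuration with probability bounded below. Changing a bounded number of edges then changes probabilities by a bounded factor.

Order $C_n$ by a fixed exploration rule. Let $F$ be the set of its vertices that have at least two earlier neighbours. Then $C_n\setminus F$ induces a forest.

Given $v\in F$ with $N_v=0$, modify the configuration as follows. Make all edges into $v$ live; when $\gamma=0$ they already are. If $D_v=1$, insert a rewire instruction at the top of the stack of $v$. Otherwise replace its first instruction by a rewire instruction. Now $D_v$ has become $\max(D_v,2)$. The old order of infection is still possible, and no vertex outside $C_n$ receives a new live edge. So $C_n$ is unchanged, and
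\[
\P(v\in F,\ N_v=0,\ Z\le m)\le K\,\P(v\in C_n,\ N_v\ge1,\ Z\le m+1).
\]
Summing over $v$ gives $\E[(|F|-m)^+;Z\le m]\le K(m+1)$. Hence
\begin{equation}
\label{FZ}
\P(|F|\ge j,\ Z\le m)\le K\frac{m+1}{j-m}\qquad(j>m).
\end{equation}

It remains to apply Lemma~\ref{lem:forest}, for fixed $j$, to the connected sets $A$ of size at least $k_n$ that become forests after fewer than $j$ deletions. If $\gamma=0$, then $C(v)$ has the law of a bond percolation cluster, and \eqref{reroot} holds with equality and $K=1$.

If the degrees are at most $d$, then $A$ has cycle rank at most $dj$. So it contains at most $2^{dj}$ self-avoiding paths from $v$ to $y$. On $\{C(v)=A\}$ one of these, say $v=v_0,\dots,v_k=y$, is open. At each interior vertex exchange the states of $v_i\to v_{i+1}$ and $v_i\to v_{i-1}$. This preserves the measure. Then open $y\to v_{k-1}$, at bounded cost.

The reversed path is now open, and no edge with its head off the path has changed. Every vertex of $A$ is therefore reachable from $y$, and no open edge leaves $A$. Thus $C(y)=A$, which proves \eqref{reroot}. Letting $j\to\infty$ in \eqref{FZ} completes this case.

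In the general case, delete all edges at vertices of degree greater than $d$. This gives $C_n^{(d)}\subset C_n$ and cannot increase $Z$. We may assume that $k_n$ grows so slowly that $\P(|C_n|\ge k_n)\to\P(|C|=\infty)$, and likewise for each $C^{(d)}_n$. By the bounded case, the limit superior of the probability in the lemma is at most $\P(|C|=\infty)-\P(|C^{(d)}|=\infty)$. Now use \eqref{H}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}}
\label{sec:proofthreshold}

Fix $k$. Until $k$ individuals have been infected, the number of rewirings is tight. Their targets are asymptotically far from each other and from the earlier infectives, and have independent neighbourhoods distributed as in $(G,o)$. A rewired edge then matters only if its holder $v$ is infected. In that case it infects its target with probability $p(1-\re^{-\beta L_v})$, and this starts a new local epidemic. Hence
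\[
\lim_{k\to\infty}\lim_{n\to\infty}\P(T_n\ge k)=\zeta .
\]
This proves the theorem if $R_*\le1$. For $R_*>1$ it suffices to find $\delta>0$ such that $\P(k_n\le T_n<\delta n)\to0$ whenever $k_n\to\infty$ and $k_n\le\log n$.

Use stacks. Let $\CC_j$ be the least set that contains $o_n$ and every $v$ for which
\[
\#\{\text{live edges from the set to }v\}+\#\{i\le j:Y_i=v\}\ge D_v .
\]
The final infected set is closed under this rule with $j=J$, so it contains $\CC_J$. Until some edge is caught, it is also true that the set infected by time $t$ lies in $\CC_{J(t)}$.

Fix a small $\delta_1>0$. Call one of the $N_v$ rewire instructions of $v$ \emph{useful} if $V_e>\delta_1$ and its forward clock is less than $L_v$. Let $U_j$ be the number of useful instructions in $\CC_j$. If $T_n<\delta_1n$, then no useful instruction is caught, and each one in $\CC_J$ reads a term. So
\begin{equation}
\label{UJ}
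U_J\le J\qquad\text{on }\{T_n<\delta_1n\}.
\end{equation}

Explore $\CC_0,\CC_1,\dots$ in turn. The unread parts of the stacks are fresh at each stage. So if $Y_j\notin\CC_{j-1}$, then with probability $p$ stage $j$ is a local epidemic in $G_n-\CC_{j-1}$ started from a uniform vertex.

Each newly infected vertex with $N_v\ge1$ has a useful instruction with conditional probability at least $\varphi(1-\delta_1)$. Lemma~\ref{lem:key} therefore remains true with $Z$ replaced by the number of useful instructions. It also applies after any $o(n)$ vertices are deleted.

Let $U$ be the number of useful instructions in the local epidemic on $G$, with $U=\infty$ if that epidemic is infinite. By \eqref{mean}, $p\,\E U=(1-\delta_1)R_*$. Choose $\delta_1$ and $m_0$ such that $p\,\E\min(U,m_0)>1$. There are then $\delta\in(0,\delta_1]$ and $c>0$ such that, for large $n$,
\[
\E[\min(U_j-U_{j-1},m_0)\mid\text{stages before }j]\ge1+c\qquad\text{on }\{|\CC_{j-1}|<\delta n\}.
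\]
Otherwise some sequence of deleted sets of size $o(n)$ would contradict local convergence and Lemma~\ref{lem:key}.

For fixed $m$, consider the following events.
\begin{enumerate}
\item[(i)] No $j\ge m$ has both $U_j\le j$ and $|\CC_j|<\delta n$.
\item[(ii)] No $j<m$ has both $|\CC_j|\ge k_n$ and $U_j<m$.
\item[(iii)] No edge is caught while $T(t)\le k_n$.
\end{enumerate}
By Azuma's inequality, (i) fails with probability at most $K\re^{-cm}$. Event (ii) holds whp, by Lemma~\ref{lem:key} applied to the first stage that adds at least $k_n/m$ vertices. Event (iii) fails with probability $O(k_n^2/n)$.

Suppose that all three hold and $T_n<\delta n$. By \eqref{UJ} and (i), $U_J\le J<m$. By (ii), $|\CC_J|<k_n$. By (iii), $T_n=|\CC_J|<k_n$. Letting $m\to\infty$ completes the proof. \qed

\subsection{A balance equation}

Put $w_e(t)=1_{\{V_e>\ell_e(t)\}}/(1-\ell_e(t))$ for each rewire instruction read by time $t$. In the next lemma, ``infected'' includes recovered.

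\begin{lem}
\label{lem:balance}
In the capped process, uniformly in $t$,
\[
J(t)=\varphi\sum_{e:\text{ holder infected}}w_e(t)+o_p(n)
=\varphi\Big(\kappa T(t)-\sum_{e:\text{ holder susceptible}}w_e(t)\Big)+o_p(n).
\]
\end{lem}

\begin{proof}
We use three martingales. First, $L_v$ is fresh when $v$ is infected, so each edge that $v$ holds reads $\varphi w_e$ terms on average. This gives the first equality. Second, each $w_e$ has mean one when it is created and is then a bounded martingale, because the $V_e$ of uncaught edges are conditionally independent and uniform on $(\ell_e,1)$. So $\sum_ew_e(t)$ is the number of rewirings plus a martingale. Third, for each instruction read, $1_{\{\text{rewire}\}}-\kappa1_{\{\text{infect}\}}$ has mean zero.

The geometric bound on the numbers of instructions shows that each martingale has variance $O(n)$. Doob's inequality finishes the proof.
\end{proof}

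Now use chains. Given $x<1$, read a chain up to its first instruction that is not a rewire with $V_e\le x$. Call the chain \emph{$x$-open} if that instruction is infect, and \emph{hanging} if it is rewire. These outcomes have probabilities $p_x$ and $\kappa(1-x)p_x$.

Let $\Cl(x,h)$ be the set reachable along live $x$-open edges from $o_n$ and from the terms $Y_i$, $i\le hn$, that have $x$-open chains. Put $f_v(x,h)=\kappa$ if $v\in\Cl(x,h)$. Otherwise let $f_v(x,h)$ be $-(1-x)^{-1}$ times the number of hanging chains that arrive at $v$, either on live edges from $\Cl(x,h)$ or as terms with $i\le hn$.

The same definitions make sense when each instruction $e$ has its own threshold in place of $x$, with a hanging instruction weighted by the reciprocal of one minus its threshold. Take the threshold of an instruction that is read to be the final value $\ell_e(\infty)$, computed without freezing. Instructions that are never read may have any thresholds. Write $f_v(\ell,h)$ for the resulting quantity, where $h=\min(J/n,h_0)$.

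Every infection comes from an open chain. Every chain arriving at an individual that is never infected is read to its end. So the final infected set of the capped process is exactly the corresponding closure, and Lemma~\ref{lem:balance} gives
\begin{equation}
\label{Jf}
J=\varphi\sum_vf_v(\ell,h)+o_p(n).
\end{equation}

Mark the $i$th term with $i/n$. By a second moment argument, the empirical distribution of marked neighbourhoods in $G_n$ converges in probability. The limit is $G$ with its independent marks and a unit rate Poisson process of terms at each vertex. We refer to this as \emph{local averaging}. In the limit, suppose that $m$ chains arrive at $o$ from terms and from the closure in $G-o$. The negative part of $f_o$ then has mean $\kappa mp_x(1-p_x)^{m-1}$, which is $\kappa$ times the probability of exactly one input. Hence
\begin{equation}
\label{Ef}
\E f_o(x,h)=\kappa M_2(x,h).
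\end{equation}

\begin{lem}
\label{lem:LLN}
The functions $M$ and $M_2$ are continuous and nondecreasing on $[0,1)\times(0,\infty)$. Uniformly on compact subsets, $|\Cl(x,h)|/n\to M(x,h)$ in probability. If $\gamma=0$, and $x=\min(T_n/n,x_0)$ and $h=\min(J/n,h_0)$ in the capped process, then for each $\epsilon>0$,
\[
T_n/n=M(x,h)+o_p(1),\qquad J/n=\kappa M_2(x,h)+o_p(1)\qquad\text{on }\{h\ge\epsilon\}.
\]
\end{lem}

\begin{proof}
Monotonicity is clear. Explore backwards from a vertex along open edges. If $r$ vertices are found, the probability that none is a source is at most $\re^{-phr}+o(1)$. So membership of the closure is determined by the $r$-ball, up to an error that is uniformly small. The same holds for $M_2$, by exploring from each neighbour. This gives continuity. With local averaging it gives convergence of $|\Cl(x,h)|/n$ at fixed $(x,h)$, and monotonicity makes this uniform.

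For any bounded truncation of $f_v$, the average over $v$ converges at fixed $(x,h)$ in the same way. Across a small cell of a grid of values $(x,h)$, the closure changes on a small fraction of vertices. By \eqref{near}, the fraction adjacent to these is also small. So is the fraction that receive a term, or a chain, whose status changes in the cell. The convergence is therefore uniform.

In the capped process, the number of hanging chains at $v$ is at most the number of instructions that $v$ reads. The geometric bound thus allows the truncation to be removed. For $\gamma=0$ all thresholds equal $x$, and the result follows from \eqref{Jf} and \eqref{Ef}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:SI}}

When $\gamma=0$, the final state does not depend on the order in which edges fire. This is an abelian property of the type in \citet{DF}. To prove it, write the targets into the stacks and compare two complete orders. Suppose that $v$ is the first individual to read more instructions in the second order than it ever reads in the first. Then $v$ is never infected in the first order. Each edge that has so far fired at $v$ in the second order also arises in the first, and its other end is infected there. Only $v$ can remove such an edge, so it also fires at $v$ in the first order. This is a contradiction.

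We may therefore let a caught edge fire only when no other edge can. The construction and Lemmas~\ref{lem:balance} and~\ref{lem:LLN} hold for this order, with the same proofs.

\emph{Step 1: $J$ is of order $n$.} Let $x_0<1$ and $\epsilon_n\to0$, with $\epsilon_nn\to\infty$. We claim that
\begin{equation}
\label{Jbig}
\P(\log n\le T_n\le x_0n,\ J\le\epsilon_nn)\to0 .
\end{equation}
Use stacks. At the first moment when no edge other than a caught one can fire, the infected set is $\CC_j$, where $j$ terms have been read. If $|\CC_j|<\delta n$ then $U_j\le j$. Events (i)--(iii) of Section~\ref{sec:proofthreshold} then show that the epidemic has ended with fewer than $\log n$ infected. So, up to an event of vanishing probability, the event in \eqref{Jbig} implies that $j^*=\min\{j:|\CC_j|\ge\delta n\}$ satisfies $j^*\le J\le\epsilon_nn$.

The sequence $(\CC_j)$ has the law of the growing union of the bond percolation clusters of $o_n$ and of a $p$-thinning of $Y_1,\dots,Y_j$. If $j^*\le\epsilon_nn$, clusters with fewer than $\epsilon_n^{-1/2}$ vertices cover $o(n)$ vertices of $\CC_{j^*}$. By Lemma~\ref{lem:forest}, the larger clusters that are $\epsilon_n^{1/2}$-thin cover $o_p(n)$ vertices in all. Hence at least $\epsilon_n^{1/2}\delta n/2$ vertices must be deleted to turn $\CC_{j^*}$ into a forest.

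Order $\CC_{j^*}$ stage by stage. The modification in the proof of Lemma~\ref{lem:key} never decreases $D_v$, and it leaves every $\CC_j$ unchanged. So \eqref{FZ} holds for $\CC_{j^*}$. Apart from an event of vanishing probability, at least $\epsilon_n^{3/4}n$ vertices of $\CC_{j^*}$ therefore have $N_v\ge1$.

The $V_e$ are independent of all this, so at least $(1-x_0)\epsilon_n^{3/4}n/2$ of their instructions have $V_e>x_0$. If $T_n\le x_0n$, none of these is caught and each reads a term. This contradicts $J\le\epsilon_nn$ and proves \eqref{Jbig}.

\emph{Step 2: lower bound.} Take any $x_0<1$, and take $h_0>\kappa$. By Lemma~\ref{lem:LLN}, whp the cap $h_0$ is not exceeded. So on $\{T_n\le x_0n\}$ the capped process is whp the epidemic.

By \eqref{Jbig}, on a major outbreak with $T_n\le x_0n$ we have $J\ge\epsilon n$, except with a probability that is small for small $\epsilon$. Lemma~\ref{lem:LLN} and compactness then put $(T_n/n,J/n)$ within $o_p(1)$ of a solution of \eqref{fs} with $h\ge\epsilon$. Thus $T_n/n\ge\min(\tau_-,x_0)-o_p(1)$. Let $x_0\uparrow1$.

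\emph{Step 3: upper bound.} Suppose that $M(x_0,h_0)<x_0$ and $\kappa M_2(x_0,h_0)<h_0$, and use these values as caps. The infected set lies in $\Cl(x_0,h_0)$, so $T_n<x_0n$ whp. If $J\ge h_0n$, then Lemma~\ref{lem:LLN} gives $J/n\le\kappa M_2(x_0,h_0)+o_p(1)$, which whp is impossible. So neither cap is exceeded, and $T_n<x_0n$ whp in the epidemic itself.

\emph{Step 4: equality.} Steps 2 and 3 show that $\tau_-\le\tau_+$ whenever $R_*>1$. Decreasing $\alpha$ strictly decreases $\kappa$, and strictly decreases $p_x$ for $x>0$. A solution of \eqref{fs} for $\alpha$ therefore satisfies both strict inequalities for any $\alpha'<\alpha$. Hence $\tau_+(\alpha')\le\tau_-(\alpha)$. The open intervals $(\tau_-(\alpha),\tau_+(\alpha))$ are thus disjoint, and only countably many are nonempty. \qed

\subsection{Proof of Theorem~\ref{thm:jump}}

Choose $x_0>0$ and a neighbourhood of $\lambda_c$ in which the live $x_0$-open edges are dominated by the open edges at $\lambda'$. Constants in $O(\cdot)$ below are uniform in this neighbourhood, and do not depend on $h_0$, $\epsilon$ or $\eta$.

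Given the live edges, each finite outcome of the exploration of $B$ has probability $p^a(1-p)^{a'}$ with $a+a'\le K|B|$. The moment assumption therefore justifies differentiating term by term. So $\chi$, $\chi_2$ and $Q$ are smooth in $p$, and they and their derivatives are continuous in $\lambda$.

With $H=p_xh$, and the percolation quantities taken at $p_x$,
\[
1-M=\E\re^{-H|B|},\qquad 1-M_2=\E\Big[\re^{-H|B|}\Big(1+H+\sum_u(\re^{Hb_u}-1)\Big)\Big].
\]
Expanding, we obtain $M(x,h)=p\chi h+O((x+h)h)$ and
\begin{equation}
\label{taylor}
\varphi\kappa M_2(x,h)=R_*h+\varphi\rho\Big\{\rho(\chi_2+p\chi_2')xh+\tfrac12pQh^2\Big\}+O((x+h)^3).
\end{equation}

Run the capped process with chains and a small $h_0$, and let $h=\min(J/n,h_0)$. For fixed $\epsilon>0$ we work on $\{h\ge\epsilon\}$, so that $o_p(1)$ errors can be absorbed into powers of $h$. All estimates hold whp. By Lemma~\ref{lem:LLN}, $T_n\le K_0hn$ for a constant $K_0\ge p\chi$. So every threshold is at most $K_0h<x_0$.

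We shall show that for each $\eta>0$, if $h_0$ and $|\lambda-\lambda_c|$ are small enough, then
\begin{equation}
\label{goal}
J/n=\varphi\kappa M_2(\sigma\varphi p\chi h/2,\,h)+O(\eta h^2)
=R_*h+\tfrac12\varphi\rho p\,(\Delta+O(\eta))h^2 .
\end{equation}
The second equality follows from \eqref{taylor} and $\varphi\rho\chi_2=R_*$. For $\gamma=0$ the first follows from Lemma~\ref{lem:LLN}, since $x=p\chi h+O(h^2)$. Suppose now that $\gamma>0$.

\emph{Step 1: classifying vertices.} Let $B_v^+$ be the set of vertices that reach $v$, or a neighbour of $v$, along live $x_0$-open edges. We ignore the $o_p(n)$ vertices $v$ with $o_n\in B_v^+$. No infection can then enter $B_v^+$ except through a term.

Let $\nu_v$ be the number of terms with $i\le hn$ that land in $B_v^+$. The \emph{relevant} instructions for $v$ are those in the chains of these terms and of the live edges inside $B_v^+$, read with threshold $x_0$. A relevant rewire instruction is \emph{low} if $V_e\le K_0h$. Let $\xi_v$ be the number of low instructions.

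Given which instructions have $V_e\le x_0$, each of those is low with probability $K_0h/x_0$. The size of $B_v^+$ and the number of relevant instructions have finite moments in the limit. Call the proportion of vertices with a given property its \emph{density}. By local averaging, for $k=1,2,3$,
\begin{equation}
\label{dens}
\{v:\nu_v\ge1,\ \nu_v+\xi_v\ge k\}\quad\text{has density }O(h^k).
\end{equation}
This remains true if $v$ is weighted by one plus the number of relevant instructions in chains arriving at $v$. That weight bounds $|f_v|$ and the number of rewirings by $v$, up to a constant. Here and below, local averaging is uniform in $h$ and in ranges of the index $i$, by the grid argument of Lemma~\ref{lem:LLN}.

If $\nu_v=1$, call $v$ \emph{single} and let $i(v)$ be its term. If also $\xi_v=0$, call $v$ \emph{simple}. For simple $v$, the process inside $B_v^+$ is just the local epidemic produced by a firing at $Y_{i(v)}$.

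\emph{Step 2: the epidemic is slow.} Put $\bar J(t)=\min(J(t),h_0n)$. By the first equality of Lemma~\ref{lem:balance} and \eqref{dens},
\[
\bar J(t)\le\varphi\sum_{v\text{ simple, infected by time }t}N_v+O(h^2n),
\]
where $N_v$ is the number of rewirings by $v$. Fix $u>0$. By \eqref{mean} and local averaging, the vertices with $i(v)\le\bar J(t-u)$ contribute at most $R_*\bar J(t-u)+o_p(n)$ to the right side.

A vertex with $i(v)>\bar J(t-u)$ contributes only if its local epidemic reaches it within time $u$. If $N_v\ge1$, this requires some clock inside $B_v^+$ to be at most $u$. For a small fixed $u$, these vertices therefore contribute at most $\frac12(\bar J(t)-\bar J(t-u))+o_p(n)$. Rearranging gives
\[
\bar J(t)-\bar J(t-u)\le2|R_*-1|hn+O(h^2n).
\]
So, for any fixed $\Theta$, if $h_0\le\eta$ and $|\lambda-\lambda_c|$ are small enough,
\begin{equation}
\label{slow}
\bar J(t)-\bar J(t-\Theta)\le\eta hn\qquad\text{for all }t.
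\end{equation}

\emph{Step 3: the thresholds.} Let $t_i$ be the time at which term $i$ is read. The delay until it fires is an ${\rm Exp}(\beta)$ variable conditioned to be less than the holder's infectious period. By quantile coupling, it is at most an ${\rm Exp}(\beta)$ variable $\theta_i$ that we include in the independent marks of the term.

For single $v$, let $\Theta_v=\theta_{i(v)}+\sum_{w\in B_v^+}L_w$. The local epidemic inside $B_v^+$ is over, recoveries included, by time $t_{i(v)}+\Theta_v$. Call $v$ \emph{late} if $\Theta_v>\Theta$. Choose $\Theta=\Theta(\eta)$ so that late vertices have weighted density at most $\eta h$, and late vertices with $\xi_v\ge1$ have weighted density at most $\eta h^2$.

The number of simple vertices with $i(v)\le j$ that are infected is $p\chi j+O(h^2n)$. Hence, for all $t$,
\[
p\chi\bar J(t-\Theta)-O(\eta hn)\le\#\{\text{recovered by }t\}\le T(t)\le p\chi\bar J(t)+O(h^2n).
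\]
By \eqref{slow}, the number of current infectives is always $O(\eta hn)$, and $T(t)=p\chi\bar J(t)+O(\eta hn)$.

The infectious periods, listed in order of infection, are i.i.d., and $\E(1-\re^{-\beta L})=\varphi$. So \eqref{ell} gives $\ell_e(\infty)=\varphi(T_n-T(t_e))/n+O(\eta h)$. Using \eqref{slow} again,
\begin{equation}
\label{xi}
\ell_e(\infty)=x_i+O(\eta h)\quad\text{if }t_e\in[t_i,t_i+\Theta],\qquad\text{where }x_i=\varphi p\chi(h-i/n).
\end{equation}

\emph{Step 4: summation.} Let $g_v=f_v(x_{i(v)},h)$ if $v$ is single, and $g_v=f_v(0,h)$ otherwise. We bound the contributions to $n^{-1}\sum_v|f_v(\ell,h)-g_v|$. Vertices with $\nu_v=0$ contribute nothing, and those with $\nu_v\ge1$ and $\nu_v+\xi_v\ge3$ contribute $O(h^3)$. Three cases remain.
\begin{itemize}
\item If $\nu_v=2$ and $\xi_v=0$, only the weights of the hanging chains differ, by $O(h)$. The contribution is $O(h^3)$.
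\item If $v$ is simple, the weights differ by $O(\eta h)$, by \eqref{xi}, or by $O(h)$ if $v$ is late. The contribution is $O(\eta h^2)$.
\item Let $v$ be single with exactly one low instruction $e$. Late vertices of this kind contribute $O(\eta h^2)$, so suppose that $v$ is not late. If $e$ is never read, give it the threshold $x_{i(v)}$. If it is read, this happens in the course of the local epidemic, so \eqref{xi} applies. The two thresholds then treat $e$ alike unless $|V_e-x_{i(v)}|=O(\eta h)$, and such vertices have weighted density $O(\eta h^2)$. When they treat $e$ alike, only the weights differ, and the contribution is $O(h^3)$.
\end{itemize}
So \eqref{Jf} gives $J/n=\varphi n^{-1}\sum_vg_v+O(\eta h^2)$.

In the local limit, the mark $y$ of the term of a single vertex is uniform on $[0,h]$ and independent of the other relevant data. Put $x(y)=\varphi p\chi(h-y)$. Then $n^{-1}\sum_vg_v$ is, up to $o_p(1)$,
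\[
\E f_o(0,h)+\frac1h\int_0^h\E[f_o(x(y),h)-f_o(0,h);\ \nu_o=1]\,dy .
\]
As above, removing the restriction $\nu_o=1$ costs $O(h^3)$. By \eqref{Ef} the expression becomes $h^{-1}\int_0^h\kappa M_2(x(y),h)\,dy+O(h^3)$. By \eqref{taylor}, $M_2$ is affine in $x$ up to $O(h^3)$, and $x(y)$ has mean $\varphi p\chi h/2$. This proves \eqref{goal}.

\emph{Step 5: conclusion.} Take $\eta$ small compared with $|\Delta|$. The cap $x_0$ is whp not reached.

Let $\Delta>0$ and $R_*>1$. If the cap $h_0$ is not exceeded, a major outbreak has $T_n\ge\delta n$ by Theorem~\ref{thm:threshold}. By Lemma~\ref{lem:LLN} it then has $h\ge\epsilon$ for some $\epsilon>0$. But \eqref{goal} gives $J/n>h$, so the cap is exceeded after all. The epidemic therefore reads at least $h_0n$ terms, and every individual that receives a term whose chain begins with infect is infected. So $T_n\ge(1-\re^{-ph_0}-o_p(1))n$. As $h_0$ does not depend on $\lambda$, this proves (a).

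Let $\Delta<0$. Fix any small $h_0$, and then take $\lambda$ close to $\lambda_c$. If $J\ge h_0n$, then \eqref{goal} gives $J<h_0n$. So whp the cap is not reached, and $T_n\le K_0h_0n$. This proves (b). \qed

\subsection{Proof of Theorem~\ref{thm:lattice}}

Regard the open edges out of a vertex as one random variable. These variables are independent. We use the inequality of \citet{Re}: on a finite product space, the probability that several events occur on disjoint sets of coordinates is at most the product of their probabilities.

\begin{lem}
\label{lem:trans}
Let $G$ be transitive, and allow $\omega=0$ if $\gamma>0$. If $\chi<\infty$, then $|B|$ has finite moments of all orders, uniformly over nearby parameters. If $G$ contains a cycle, then $\chi_2\ge c\chi$, with $c>0$ locally uniform in the parameters.
\end{lem}

\begin{proof}
Let $d$ be the degree of $G$. Every configuration of the edges out of a vertex has positive probability. So the model at nearby parameters is dominated by the given model together with an $\epsilon$-density of vertices all of whose outgoing edges are open. Split a self-avoiding path at such vertices. Reimer's inequality bounds the new value of $\chi$ by $\sum_{j\ge0}\chi^{j+1}(\epsilon d)^j$, which is finite for small $\epsilon$.

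If $k$ vertices reach $o$, they do so along a tree directed towards $o$. Its segments use the variables of disjoint sets of vertices. As in the tree-graph bound of \citet{AN}, it follows that $\E|B|^k\le K_k\chi^{2k-1}$.

Finally, let $\Gamma$ be a cycle through $o$ and another vertex $o'$. Suppose that $y$ reaches $o$, and open all edges of $\Gamma$ in both directions, at bounded cost. Then $y$ doubly reaches every vertex of $\Gamma$ other than the first one on its path to $o$. In particular it doubly reaches $o$ or $o'$. Summing over $y$ gives $c\chi\le2\chi_2$.
\end{proof}

Let $G=\mathbb{Z}^2$. Write $\P_\lambda$ and $\chi(\lambda)$ for the model with $\omega=0$. We first show that
\begin{equation}
\label{chi}
\chi(\lambda_0-\epsilon)>\epsilon^{-6/5}\qquad\text{for arbitrarily small }\epsilon>0 .
\end{equation}
Suppose not, and write $\lambda=\lambda_0-\epsilon$.

We use the relative entropy method of \citet{DM} and \citet{Hu}. Let an event $A$ be determined by an exploration that examines $\mathcal N$ vertex variables. By the chain rule, the relative entropy of its transcript under $\P_\lambda$ with respect to $\P_{\lambda_0}$ is at most $K\epsilon^2\E_\lambda\mathcal N$. Relative entropy dominates squared Hellinger distance, so
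\begin{equation}
\label{entropy}
\P_{\lambda_0}(A)\le2\P_\lambda(A)+K\epsilon^2\E_\lambda\mathcal N .
\end{equation}
Exploring $B$ examines at most $5|B|$ variables. Taking $\epsilon=k^{-1/2}$ gives
\begin{equation}
\label{tail}
\P_{\lambda_0}(|B|\ge k)\le2\chi(\lambda)/k+K\epsilon^2\chi(\lambda)\le Kk^{-2/5}.
\end{equation}

Next let $a=\lceil\epsilon^{-1.22}\rceil$. Let $A$ be the event that an open path leads from the boundary of $[-a,a]^2$ to the boundary of $[-3a,3a]^2$. Since $\sum_y\P_\lambda(0\text{ reaches }y)=\chi(\lambda)$, there is an integer $s\le2\chi(\lambda)+1$ with
\[
\sum_{\|y\|_\infty=s}\P_\lambda(0\text{ reaches }y)\le\tfrac12 .
\]
Reimer's inequality gives $\P_\lambda(A)\le8a\,2^{-\lfloor2a/s\rfloor}$, which tends to $0$ with $\epsilon$.

Determine $A$ by exploring forwards from the inner boundary, within the larger box. By \eqref{tail} and monotonicity in $\lambda$, a vertex at distance $k$ from the inner boundary is examined with probability at most $Kk^{-2/5}$. So $\E_\lambda\mathcal N\le Ka^{8/5}$. Since $1.22\times8/5<2$, \eqref{entropy} shows that $\P_{\lambda_0}(A)\to0$.

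Now tile the plane with boxes of side $2a$. A long open path passes through a long chain of adjacent boxes, for each of which the translate of $A$ occurs. These events have a bounded range of dependence, measured in boxes. When $\P_{\lambda_0}(A)$ is small, counting chains shows that the radius of $C$ has an exponential tail. Thus $\chi(\lambda_0)<\infty$. By Lemma~\ref{lem:trans} this contradicts the definition of $\lambda_0$, and \eqref{chi} follows.

Finally, consider a nontrivial increasing event for the four edges out of a vertex. Its probability is a smooth function of $(\lambda,\omega)$, with positive $\lambda$-derivative at $(\lambda_0,0)$. There are finitely many such events. So near $(\lambda_0,0)$, the percolation at $(\lambda,\omega)$ stochastically dominates that at $(\lambda-K\omega,0)$.

Take a small $\epsilon$ satisfying \eqref{chi}, put $\omega=K_1\epsilon^{6/5}$, and let $\lambda\in[\lambda_0-\epsilon/2,\lambda_0]$. Then $\lambda-K\omega\ge\lambda_0-\epsilon$, and Lemma~\ref{lem:trans} gives
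\[
R_*\ge c\,\omega\,\chi(\lambda_0-\epsilon)\ge cK_1 .
\]
This exceeds $1$ if $K_1$ is large. The last assertion of the theorem follows from Theorem~\ref{thm:threshold}. \qed

\section{Concluding comments}
\label{sec:conc}

With rewiring, the threshold and the probability of a major outbreak are determined by the local structure of the network, as is the final size of the SI model outside a countable set of $\alpha$. Short cycles enter through the individuals that can be reached in two ways. On the square lattice their effect outweighs the protection that rewiring gives.

Several questions remain. We have not determined the final size of the SIR model away from the threshold, since it depends on the timing of infections. Theorem~\ref{thm:jump} does not treat $\Delta=0$, nor thresholds at which $C$ itself becomes infinite; the latter is the setting of \citet{BB}, \citet{CHY} and \citet{DY}. We do not know whether condition \eqref{H} can be removed. Finally, Theorem~\ref{thm:lattice} is proved along a sequence of rewiring rates. We expect it to hold for all small $\omega$, and we expect small rewiring rates to lower the threshold in three dimensions as well.

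\end{document}
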